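# Cutoff times for Markov chains on trees: separation, second-order terms and optimal windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Saloff-Coste computed a cutoff time and a window for birth and death chains, in separation and in total variation. We extend and sharpen both theorems. For every continuous-time or lazy chain on a finite tree, and every starting point, we locate the separation time to within the standard deviation of a hitting time. It follows that separation cutoff and total variation cutoff are equivalent on trees, which solves an open problem of Hermon, Lacoin and Peres. In total variation we obtain the second-order term of the mixing time, with a sharp error bound. For continuous-time birth and death chains we characterize all total variation windows.

## 1. Setting and earlier results

Let $V$ be a finite tree with at least three vertices. Give each ordered pair of neighbours a rate $q(x,y)>0$, and let $L$ be the generator. We treat two settings:

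* **continuous time**, with kernel $e^{tL}$;
* **lazy time**, with kernel $K^t$, $t\in\mathbb N_0$, where $K=I+L$ and $K(x,x)\ge 1/2$.

The chain is reversible, with stationary law $\pi$. Birth and death chains are the case where $V$ is a path. Put
$$h_t(x,y)=\frac{P_x(X_t=y)}{\pi(y)},\qquad d_x(t)=\|P_x(X_t\in\cdot)-\pi\|_{TV},\qquad \mathrm{sep}_x(t)=1-\min_y h_t(x,y).$$
Both distances are non-increasing in $t$. Let $t_{\rm mix}(x,\varepsilon)$ and $t_{\rm sep}(x,\varepsilon)$ be the first times at which they are at most $\varepsilon$. Omitting $x$ means taking the maximum over $x$. Let $t_{\rm rel}$ be the inverse spectral gap of $-L$.

A sequence of chains has *cutoff* in a given distance if its mixing times satisfy $t(\varepsilon)\sim t(1/2)$ for all $\varepsilon\in(0,1)$. It has a *$(t_n,w_n)$ cutoff* if $w_n=o(t_n)$ and $t(\varepsilon)=t_n+O_\varepsilon(w_n)$ for all $\varepsilon$. We usually suppress the index $n$.

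Write $\tau_y$ for the hitting time of $y$. Fix a root $o$ and set
$$m_x=E_x\tau_o,\qquad \sigma_x^2=\mathrm{Var}_x\tau_o,\qquad \theta=\max_x m_x,\qquad \sigma=\max_x\sigma_x .$$
Let $1/\rho$ be the least eigenvalue of $-L$ restricted to $V\setminus\{o\}$.

Call the root *$a$-balanced* if every component of $V\setminus\{o\}$ has mass at most $1-a$. A $\frac12$-balanced root, or median, always exists. By interlacing, $t_{\rm rel}\le\rho$ for every root. If the root is $a$-balanced, then $\mathrm{Var}_\pi f\ge a\,\pi(f^2)$ for every $f$ supported on one component, and so
$$t_{\rm rel}\le\rho\le t_{\rm rel}/a.\tag{1}$$

**The best previous results.**

* On the path $\{0,\dots,n\}$ in continuous time, with non-zero eigenvalues $\lambda_i$ of $-L$,
$$h_t(0,n)=P\Big(\sum_i\xi_i/\lambda_i\le t\Big).\tag{2}$$
Here and below, $\xi,\xi_1,\xi_2,\dots$ are independent standard exponentials. Diaconis and Saloff-Coste [DS] used (2) to characterize separation cutoff from an endpoint.
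* Ding, Lubetzky and Peres [DLP] showed that on paths both cutoffs are equivalent to the *product condition* $t_{\rm rel}=o(t_{\rm mix}(1/4))$.
* Chen and Saloff-Coste [CS, Theorems 1.3 and 1.4] treated paths with balanced roots. Both cutoffs hold exactly when $\sigma=o(\theta)$. There is then an $(m_0+m_n,\sigma)$ separation cutoff and a $(\theta,\sigma)$ total variation cutoff.
* Basu, Hermon and Peres [BHP] proved that on trees the product condition is equivalent to total variation cutoff, with window $\sqrt{t_{\rm rel}t_{\rm mix}}$. Their proof shows that the hitting time of a median concentrates. See [GNS] for geometric criteria.
* Pedrotti and Salez [PS] bound the total variation window of a general Markov process by an inverse local Poincaré constant, which is at least $t_{\rm rel}$.
* Hermon, Lacoin and Peres [HLP] showed that neither cutoff implies the other for general reversible chains. Their examples contain cycles. In their Section 1 they pose the equivalence on trees as an open problem. To my knowledge it has remained open.

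## 2. New results

### Separation

Define
$$\varphi_{xy}(s)=\frac1s\log\frac{E_\pi e^{-s\tau_y}}{E_xe^{-s\tau_y}},\qquad t_x^*=\max_y\,\sup_{s>0}\varphi_{xy}(s),\qquad t^*=\max_x t_x^*.$$

**Theorem 1.** *In either setting, for every tree, root, starting point $x$ and $\varepsilon\in(0,1)$,*
$$-\sigma\Big(3+\log\frac1{1-\varepsilon}\Big)\le t_{\rm sep}(x,\varepsilon)-t_x^*\le\frac{\sigma}{\sqrt\varepsilon}\Big(18+4\log\frac1\varepsilon\Big).$$

On continuous-time paths with balanced roots, (2) shows that the order $\sigma$ cannot be improved. On general trees, no formula in terms of the hitting times of the median can replace $t^*$ (Example A).

**Corollary 2.** *Consider a sequence of chains on trees with $a$-balanced roots, where $a>0$ is fixed. The following are equivalent:*

1. *separation cutoff;*
2. *total variation cutoff;*
3. *the product condition;*
4. *$t_{\rm rel}=o(\theta)$;*
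5. *$\sigma=o(\theta)$.*

*When they hold, there is a $(t^*,\sigma)$ separation cutoff and a $(\theta,\sigma+t_{\rm rel})$ total variation cutoff.*

The implication 2 ⇒ 1 solves the problem of [HLP].

### Total variation

Let $\bar\Phi$ be the standard normal tail, and define $z_\varepsilon$ by $\bar\Phi(z_\varepsilon)=\varepsilon$.

**Theorem 3.** *In either setting, take any root and any $x\ne o$, and put $r=\rho/\sigma_x$. For all $t$,*
$$-r\Big(20+\log_+\frac1r\Big)\le d_x(t)-\bar\Phi\Big(\frac{t-m_x}{\sigma_x}\Big)\le 20r.\tag{3}$$
*For every $x$, with $C_\varepsilon$ depending only on $\varepsilon$,*
$$-C_\varepsilon\,\rho\log\Big(2+\frac{\sigma_x}{\rho}\Big)\le t_{\rm mix}(x,\varepsilon)-m_x-z_\varepsilon\sigma_x\le C_\varepsilon\,\rho.\tag{4}$$

For a median root, the estimate $t_{\rm mix}(\varepsilon)=\theta+O_\varepsilon(\sigma)$ of [CS] therefore becomes
$$t_{\rm mix}(\varepsilon)=\max_x\,(m_x+z_\varepsilon\sigma_x)+O_\varepsilon\big(t_{\rm rel}\log(2+\sigma/t_{\rm rel})\big),$$
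and this holds on every tree. The logarithm cannot be removed (Example B).

**Corollary 4 (profiles).** *Suppose that $t_{\rm rel}=o(w_n)$ and that, for all $\varepsilon$,*
$$\frac{t_{\rm mix}(\varepsilon)-t_n}{w_n}\to\Psi(z_\varepsilon)\in\mathbb R.$$
*Then $\Psi$ is convex and non-decreasing. On paths it is the maximum of two affine functions. Conversely, every convex non-decreasing $\Psi:\mathbb R\to\mathbb R$ arises from continuous-time chains on trees with $t_{\rm rel}\ll w_n\ll t_n$.*

The true window can be far smaller than both $\sigma$ and $t_{\rm rel}$ (Example C). On paths we determine it completely. For $a\in(\frac12,1)$ and $z\in\mathbb R$, put
$$k=\min\{i:\pi[0,i]\ge a\},\qquad j=\max\{i:\pi[i,n]\ge a\},$$
$$U(a,z)=\max\Big\{E_0\tau_k+z\sqrt{\mathrm{Var}_0\tau_k},\ \ E_n\tau_j+z\sqrt{\mathrm{Var}_n\tau_j}\Big\}.$$
These moments are explicit sums in the rates [CS, Lemma A.1].

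**Theorem 5.** *For continuous-time birth and death chains, and any sequences $t_n$ and $w_n>0$, the following are equivalent:*

* *$t_{\rm mix}(\varepsilon)=t_n+O_\varepsilon(w_n)$ for every $\varepsilon\in(0,1)$;*
* *$U(a,z)=t_n+O_{a,z}(w_n)$ for every $a\in(\frac12,1)$ and $z\in\mathbb R$.*

In discrete time, [CS] also allows certain chains with holding probabilities below $1/2$. We do not treat those.

## 3. Hitting times and the heat kernel

The representations in this section are classical in origin [K, AF]. A factorization like (7) is also used in [HLP].

For $v\neq o$, let $T_v$ be the time needed to go from $v$ to its parent $v'$. By the strong Markov property, the time needed to reach an ancestor is a sum of independent variables $T_v$.

Let $N$ be an independent rate-one Poisson process. For $\alpha\ge0$, the variable $N(\alpha\xi)$ is geometric on $\mathbb N_0$ with mean $\alpha$.

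**Lemma 6.** *There is a finitely-valued random variable $A_v\geq 0$, independent of $\xi$ and $N$, such that*
$$T_v\overset d=A_v\xi\ \text{ in continuous time (with }A_v>0),\qquad T_v\overset d=1+N(A_v\xi)\ \text{ in lazy time}.$$
*Moreover,*
$$EA_v^2\le \mathrm{Var}\,T_v\le 2\rho\, ET_v,\qquad ET_v^2\le3\,\mathrm{Var}\,T_v,\qquad E|T_v-ET_v|^3\le18\rho\,\mathrm{Var}\,T_v.\tag{5}$$
*In lazy time we also have $2\le ET_v\le\mathrm{Var}\,T_v$.*

*Proof.* The density of $T_v$ at $t$, or its mass at $t+1$ in lazy time, equals
$$q(v,v')\,P_v(X_t=v,\ \tau_{v'}>t).$$
By the spectral theorem, this is a non-negative combination of terms $e^{-\mu t}$, or $(1-\mu)^t$. Here $\mu\ge1/\rho$ runs over the eigenvalues of $-L$ restricted to the subtree of $v$. In lazy time $\mu\le1$. Thus $T_v$ is a mixture of exponential laws, or of geometric laws on $\{1,2,\dots\}$, whose means are at most $\rho$.

A component with mean $b$ has second and third moments $2b^2$ and $6b^3$ in continuous time. In lazy time they are $2b^2-b$ and $6b^3-6b^2+b$. Hence
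$$ET_v^2\le2\rho\, ET_v,\qquad ET_v^3\le3\rho\, ET_v^2.$$

In continuous time, conditioning on $A_v$ gives $\mathrm{Var}\,T_v\ge EA_v^2\ge(ET_v)^2$. In lazy time, the first holding time already has mean at least $2$, so $\alpha=EA_v\ge1$. Then
$$\mathrm{Var}\,T_v\ge E(A_v+A_v^2)\ge\alpha(1+\alpha)\ge\max\{ET_v,\tfrac12(ET_v)^2\}.$$
Together with $E|T_v-ET_v|^3\le2ET_v^3$, these bounds give all the claims. ∎

Summing (5) along a path gives $\sigma_x^2\le2\rho m_x$. Also, $\rho$ is the mean of $\tau_o$ from a principal quasi-stationary law. Hence
$$\sigma^2\le2\rho\theta,\qquad\rho\le\theta.\tag{6}$$

Fix $x,y$, and let $b$ be their nearest common ancestor. Let $S$ be the sum of two independent hitting times of $b$, one from $x$ and one from $y$. Put $g(t)=h_t(b,b)$. Every route from $x$ to $y$ passes through $b$. Using the strong Markov property, then the symmetry of $h_t$, then the strong Markov property again, we get
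$$h_t(x,y)=E[g(t-S);\,S\le t]\ \ge\ P(S\le t).\tag{7}$$
The inequality holds because
$$g(t)=1+\sum_i c_ie^{-\lambda_it}\quad\text{or}\quad g(t)=1+\sum_ic_i(1-\lambda_i)^t,\qquad c_i\ge0,\tag{8}$$
with $\lambda_i\le1$ in lazy time.

We have $\mathrm{Var}\,S\le\sigma_x^2+\sigma_y^2\le2\sigma^2$. For $T\ge0$ and $s>0$, the bound $e^{-u}\le1-u+u^2/2$ for $u\geq0$ gives $\log Ee^{-s(T-ET)}\le s^2ET^2/2$. So (5) yields
$$\log Ee^{-s(S-ES)}\le3s^2\sigma^2.\tag{9}$$

Finally, let
$$R_s(x,y)=s\int_0^\infty e^{-st}h_t(x,y)\,dt\quad\text{or}\quad R_s(x,y)=(1-e^{-s})\sum_{t\ge0}e^{-st}h_t(x,y).$$
The strong Markov property gives $R_s(x,y)=E_x[e^{-s\tau_y}]\,R_s(y,y)$. Averaging over $x\sim\pi$ gives $R_s(y,y)=1/E_\pi e^{-s\tau_y}$. Combining this with (7),
$$e^{-s\varphi_{xy}(s)}=R_s(x,y)=\frac{Ee^{-sS}}{E_\pi e^{-s\tau_b}}.\tag{10}$$
In particular, Jensen's inequality gives $\varphi_{xy}(s)\le ES\le2\theta$.

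## 4. A pointwise density bound

Concentration of $S$ alone does not prove Theorem 1. If $\pi(b)$ is tiny, then $g$ is huge at small times, and (7) is governed by the lower large deviations of $S$. We need to bound its density from below at a prescribed point, although that density need not be log-concave. The next lemma does this after exponential tilting.

**Lemma 7.** *Let $Z=W+\sum_{i=1}^kA_i\xi_i$, with all variables independent. Assume that the $A_i\ge0$ are finitely-valued, and that $W$ is zero or has a log-concave density. Assume also that, given $A=(A_i)$, the variable $Z$ has a continuous density. Let $f$ and $F$ be the density and distribution function of $Z$, and let*
$$B^2=\mathrm{Var}\,W+\sum_iEA_i^2.$$
*Then, for every $u$,*
$$f(u)\ge\frac{\big[F(u)(1-F(u))\big]^2}{36B}.$$

*Proof.* We first recall two standard facts (see [B]). Let $p$ be a continuous log-concave density, with distribution function $G$ and standard deviation $\nu$. Then
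$$\frac{G(u)(1-G(u))}{\sqrt{12}}\le\nu\, p(u)\le\sqrt2.\tag{11}$$
To see this, put $M=\max p$. The function $p\circ G^{-1}$ is concave on $(0,1)$, since its derivative is $(\log p)'\circ G^{-1}$. Therefore
$$p(G^{-1}(y))\ge M\min(y,1-y).$$
Any density bounded by $M$ has variance at least $1/(12M^2)$, so the left inequality in (11) follows. Integrating $(G^{-1})'$ gives
$$|G^{-1}(y)-G^{-1}(1/2)|\le \frac1M\log\frac1{2\min(y,1-y)}.$$
Squaring and integrating over $y$ gives $\nu^2\le2/M^2$, which is the right inequality.

Given $A$, the variable $Z$ is a sum of independent log-concave variables, so it is log-concave. From now on let $p$ be its conditional density at $u$, and let
$$Y=P(Z\le u\mid A),\qquad \nu^2=\mathrm{Var}\,W+\sum_iA_i^2.$$
The variance decomposition of $\mathbf 1_{Z\le u}$ reads
$$F(u)(1-F(u))=E[Y(1-Y)]+\mathrm{Var}\,Y.$$
By (11), the first term on the right is at most $\sqrt{12}\,E[\nu p]$.

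For the second term, put $Z_i=Z-A_i\xi_i$ and $Y_i=P(Z_i\le u\mid A)$. Then $Y_i$ does not depend on $A_i$. If $A_i>0$, the convolution formula gives
$$Y_i-Y=E\big[e^{-(u-Z_i)/A_i};\,Z_i\le u\ \big|\ A\big]=A_i\,p.$$
This holds at every $u$, since both sides are right-continuous in $u$. The identity $Y_i-Y=A_ip$ is trivial if $A_i=0$.

The Efron–Stein inequality [BLM, Theorem 3.1] states that $\mathrm{Var}\,Y\le\sum_iE(Y-Y_i)^2$ whenever $Y$ is a function of independent variables and $Y_i$ is a function of all but the $i$-th. So, by (11),
$$\mathrm{Var}\,Y\le E\sum_iA_i^2p^2\le E[\nu^2p^2]\le\sqrt2\,E[\nu p].$$
Thus $F(u)(1-F(u))\le5E[\nu p]$. By Cauchy–Schwarz and (11),
$$(E[\nu p])^2\le E[\nu^2p]\,E[p]\le\sqrt2\,E[\nu]\,f(u)\le\sqrt2\,Bf(u).$$
Since $25\sqrt2<36$, the lemma follows. ∎

## 5. Proof of Theorem 1

### Lower bound

Put $T=t_{\rm sep}(x,\varepsilon)$ and fix $y$. For $t\ge T$ we have $h_t(x,y)\ge1-\varepsilon$. So $R_s(x,y)\ge(1-\varepsilon)e^{-sT}$, and
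$$\varphi_{xy}(s)\le T+\sigma\log\frac1{1-\varepsilon}\qquad\text{for all }s\ge s_1:=1/\sigma.$$

For $s<s_1$, use (10):
$$\varphi_{xy}(s)=-\frac1s\log Ee^{-sS}+\frac1s\log E_\pi e^{-s\tau_b}.\tag{12}$$
The second term is non-decreasing in $s$, by monotonicity of $L^s$ norms. By Jensen's inequality and (9), the first term is at most
$$ES\le-\frac1{s_1}\log Ee^{-s_1S}+3\sigma.$$
Hence $\varphi_{xy}(s)\le\varphi_{xy}(s_1)+3\sigma$. Taking the supremum over $s$ and $y$ proves the lower bound.

### Upper bound

Suppose that $h_t(x,y)<1-\varepsilon$. We show that
$$t\le t_x^*+\frac\sigma{\sqrt\varepsilon}\Big(17+4\log\frac1\varepsilon\Big).\tag{13}$$
This suffices, because in lazy time one further step costs $1\le\sigma$.

By (7), $P(S>t)>\varepsilon$. In particular, the graph distance $\ell$ between $x$ and $y$ is at least $1$.

Since $h$ is bounded, letting $s\to\infty$ in (10) gives $t_x^*\ge0$. In lazy time it gives $t_x^*\ge\ell$, because $h_u(x,y)=0$ for $u<\ell$. So we may assume that $t>0$ in continuous time, and that $t>\ell$ in lazy time.

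**Step 1: tilt the heat kernel.** For $s>0$, let $Z_s$ have density or mass function $f_s(u)$ proportional to $e^{-su}h_u(x,y)$. By (10) and $1-e^{-s}\le s$, the normalizing constant is at least $e^{-st_x^*}/s$. Thus
$$h_t(x,y)\ge\frac1s\,e^{s(t-t_x^*)}f_s(t).\tag{14}$$

Tilting commutes with convolution. So by (7), $Z_s$ is an independent sum of the tilted edge times and of one variable with law proportional to $e^{-su}g(u)$.

Each tilted edge time is again a mixture as in Lemma 6. Tilting lowers the mean of each component, and it reweights the components by a decreasing function of their original means. Neither operation increases $EA_v^2$.

By (8), the remaining variable is a mixture of exponential laws, or of geometric laws on $\mathbb N_0$, whose means are at most $1/s$. Therefore, for suitable independent $A_i$,
$$Z_s\overset d=\sum_{i=0}^{\ell}A_i\xi_i\quad\text{or}\quad Z_s\overset d=\ell+N\Big(\sum_{i=0}^{\ell}A_i\xi_i\Big),\qquad\sum_iEA_i^2\le2\sigma^2+\frac1{s^2}.\tag{15}$$

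**Step 2: choose the tilt.** Put $s_0=\sqrt\varepsilon/(2\sigma)$. By Cauchy–Schwarz,
$$E[S-ES\mid S>t]\le\sigma\sqrt{2/\varepsilon}.$$
The variable $Z_{s_0}$ stochastically dominates the tilted version of $S$. So Jensen's inequality and (9) give
$$P(Z_{s_0}>t)\ge\frac{E[e^{-s_0(S-ES)};\,S>t]}{Ee^{-s_0(S-ES)}}\ge\varepsilon\, e^{-\sqrt2/2-3/4}>\frac\varepsilon5.$$
The probability $P(Z_s>t)$ is continuous in $s$. It tends to $0$ as $s\to\infty$, because $u\mapsto h_u(x,y)$ has positive mass before $t$. We may therefore fix $s\ge s_0$ with
$$P(Z_s>t)=\varepsilon/5.$$

**Step 3: apply Lemma 7.** In continuous time, apply the lemma to $Z_s$ at $u=t$, with $W=0$. The conditional densities are continuous, since there are at least two exponential summands.

In lazy time, let $\Gamma$ be the $(t-\ell+1)$-th arrival time of $N$. Its density is log-concave, and it is continuous because $t>\ell$. Put $Z=\sum_iA_i\xi_i-\Gamma$. Then $P(Z>0)=P(Z_s>t)$. The density of $\Gamma$ at $u\ge0$ is $P(N(u)=t-\ell)$, so the density of $Z$ at $0$ is $f_s(t)$. By Markov's inequality and the last claim of Lemma 6,
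$$\mathrm{Var}\,\Gamma\le t\le \frac{ES}\varepsilon\le\frac{\mathrm{Var}\,S}\varepsilon\le\frac{2\sigma^2}\varepsilon.$$
Apply Lemma 7 to $Z$ at $u=0$, with $W=-\Gamma$.

In both settings, (15) gives $B^2\le s_0^{-2}+s^{-2}$. Hence $sB\le1+s/s_0\le e^{s/s_0}$. The lemma gives
$$f_s(t)\ge\frac{(4\varepsilon/25)^2}{36B}\ge\frac{\varepsilon^2}{1500B}.$$
Substituting into (14),
$$1>h_t(x,y)\ge\frac{\varepsilon^2}{1500}\exp\big(s(t-t_x^*-1/s_0)\big).$$
Since $s\ge s_0$, we obtain
$$t\le t_x^*+\frac{1+\log(1500/\varepsilon^2)}{s_0},$$
which implies (13). ∎

## 6. Proofs of Theorem 3 and the corollaries

### Proof of Theorem 3

The spectral theorem for the chain killed at $o$ gives $P_\pi(\tau_o>u)\le e^{-u/\rho}$. By (7), $h_u(o,y)\ge P_y(\tau_o\le u)$. Hence
$$d_o(u)=\sum_y\pi(y)\,(1-h_u(o,y))_+\le P_\pi(\tau_o>u)\le e^{-u/\rho}.$$
Conditioning on $\tau_o$ now gives the upper bound in
$$P_x(\tau_o>t+u)-e^{-u/\rho}\ \le\ d_x(t)\ \le\ P_x(\tau_o+\rho\xi>t).\tag{16}$$
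For the lower bound, compare the expectations of the $[0,1]$-valued function $y\mapsto P_y(\tau_o>u)$ under the law of $X_t$ and under $\pi$.

We use the Berry–Esseen theorem in the following form [vB]. If independent variables $T_i$ have total variance $\nu^2$, the distribution function of their standardized sum is within $\nu^{-3}\sum_iE|T_i-ET_i|^3$ of the normal one. By (5),
$$\sup_{t\in\mathbb R}\Big|P_x(\tau_o>t)-\bar\Phi\Big(\frac{t-m_x}{\sigma_x}\Big)\Big|\le18r.\tag{17}$$

Since $\bar\Phi$ is $1$-Lipschitz, (16) and (17) give the upper bound in (3). For the lower bound, take $u=\rho\log_+(1/r)$, rounded up in lazy time, where $\rho\ge1$. Then $e^{-u/\rho}\le r$ and $u/\sigma_x\le r(1+\log_+(1/r))$. This proves (3).

If $r$ is below a small constant $r_0(\varepsilon)$, then (4) follows by inverting (3) near $z_\varepsilon$, where $\bar\Phi'\ne0$. The times involved are positive, since $m_x\ge\sigma_x/(2r)$.

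Otherwise, and also when $x=o$, we have $\sigma_x=O_\varepsilon(\rho)$. Chebyshev's inequality in (16) then gives
$$|t_{\rm mix}(x,\varepsilon)-m_x|=O_\varepsilon(\sigma_x+\rho)=O_\varepsilon(\rho),$$
so (4) holds again. ∎

### Proof of Corollary 2

Theorems 1 and 3, together with (1), give
$$t_{\rm sep}(\varepsilon)=t^*+O_\varepsilon(\sigma),\qquad t_{\rm mix}(\varepsilon)=\theta+O_\varepsilon(\sigma+t_{\rm rel}).\tag{18}$$
By (6) and $t^*\le2\theta$, both times are $O_\varepsilon(\theta)$. In particular, 3 ⇒ 4. By (1), (6) and (18), condition 4 implies 5, 2 and 3.

At time $t_{\rm sep}(1/2)$, a chain started in any component of $V\setminus\{o\}$ is outside that component with probability at least $a/2$. Hence $\theta\le2t_{\rm sep}(1/2)/a$. With (18), this gives 5 ⇒ 1.

Finally, we use the standard bound [LPW, Chapters 12 and 20]
$$t_{\rm sep}(\varepsilon)\ge t_{\rm mix}(\varepsilon)\ge t_{\rm rel}\log\frac1{2\varepsilon},$$
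in which $t_{\rm rel}-1$ replaces $t_{\rm rel}$ in lazy time. In that setting $\mathrm{tr}(-L)\le|V|/2$ and $|V|\ge3$. So $t_{\rm rel}\ge4/3$, and $t_{\rm rel}-1\ge t_{\rm rel}/4$.

Under 1 or 2, the relevant mixing times satisfy $t(\varepsilon)\sim t(1/2)=O(\theta)$. Thus $\limsup t_{\rm rel}/\theta\le C/\log\frac1{2\varepsilon}$ for all $\varepsilon<\frac12$, with $C$ independent of $\varepsilon$. Letting $\varepsilon\to0$ gives 4. The stated windows come from (18). ∎

### Proof of Corollary 4

Take a median root and let $\Lambda(z)=\max_x(m_x+z\sigma_x)$. This function is convex and non-decreasing. For every $\eta>0$ we have $\rho\log(2+\sigma_x/\rho)\le\eta\sigma_x+C_\eta\rho$. So (4) gives
$$\Lambda(z_\varepsilon-\eta)-C_{\varepsilon,\eta}\,\rho\le t_{\rm mix}(\varepsilon)\le\Lambda(z_\varepsilon)+C_\varepsilon\rho.$$
The convex functions $(\Lambda-t_n)/w_n$ are therefore locally bounded. Any subsequential limit $\Lambda_\infty$ is convex and continuous, and satisfies $\Lambda_\infty(z-\eta)\le\Psi(z)\le\Lambda_\infty(z)$. Hence $\Psi=\Lambda_\infty$.

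If $y$ is a descendant of $x$, then by (5),
$$(\sigma_y-\sigma_x)^2\le\sigma_y^2-\sigma_x^2\le2\rho(m_y-m_x).$$
It follows that $m_x+z\sigma_x\le m_y+z\sigma_y+z^2\rho/2$. So the maximum defining $\Lambda$ may be restricted to leaves, at a cost of $z^2\rho/2$. A path has two leaves, and a finite limit of maxima of two affine functions is again such a maximum.

For the converse, write $\Psi$ as a pointwise limit of functions $\max_{i\le n}(\alpha_i+\beta_iz)$, with coefficients depending on $n$ and all $\beta_i>0$. For large $T$, attach $n$ paths to a root. Give the $i$-th path $k_i=\lceil(T+\alpha_i)^2/\beta_i^2\rceil$ edges, inward rate $r_i=k_i/(T+\alpha_i)$, and outward rate $\eta$.

As $\eta\to0$, the killed generator becomes triangular, so $\rho\to\max_i1/r_i$. At the $i$-th leaf, the mean hitting time tends to $T+\alpha_i$ and the variance tends to $k_i/r_i^2$. As $T\to\infty$, we have $1/r_i\to0$ and $k_i/r_i^2\to\beta_i^2$.

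For each $n$, choose $T$ large and then $\eta$ small. Then (4) gives the limit $\Psi$, with $t_n=T$ and $w_n=1$. ∎

## 7. Proof of Theorem 5

Write $p_i$ and $q_i$ for the birth and death rates. Given $a$, let $k,j$ be as in the definition of $U$. Let $\mu$ and $\nu$ be the mean and standard deviation of $\tau_k$ under $P_0$. Let $\beta_1\le\dots\le\beta_k$ be the eigenvalues of $-L$ restricted to $\{0,\dots,k-1\}$. Then [CS, Lemma 2.1]
$$\mu=\sum_i\beta_i^{-1},\qquad\nu^2=\sum_i\beta_i^{-2}.$$

**Step 1: for $z>1$ and every $x$,**
$$1-d_x(U(a,z))\ge(2a-1)\Big(1-\frac2{1+z^2}\Big).\tag{19}$$

We use a coupling argument from [DLP]. Start $X$ at $x$, and let $X'$ be an independent stationary copy. Let $\zeta_-$ be the first time that $X\le j$, and $\zeta_+$ the first time that $X\ge k$.

These times are stochastically dominated by $\tau_j$ under $P_n$ and by $\tau_k$ under $P_0$, respectively. By the one-sided Chebyshev inequality, both are at most $U(a,z)$ with probability at least $1-2/(1+z^2)$.

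Given $X$, the event $\{X'_{\zeta_-}\ge j,\ X'_{\zeta_+}\le k\}$ has probability at least $2a-1$. The two chains cannot cross without meeting, so on this event they meet by time $\max(\zeta_-,\zeta_+)$. This proves (19).

In the next two steps we treat the endpoint $0$; the endpoint $n$ is symmetric. We assume $k\ge1$, since otherwise $\mu=\nu=0$ and there is nothing to prove.

**Step 2: for every $\varepsilon$ there is $z$ such that $t_{\rm mix}(\varepsilon)\ge U(a,-2z)$.**

Use the test function $y\mapsto\mathbf 1_{y<k}P_y(\tau_k>u)$ as in (16). This gives
$$d_0(t)\ge P_0(\tau_k>t+u)-e^{-\beta_1u}.$$
Take $u=z\nu$ and $t=\mu-2z\nu$, and note that $\beta_1\nu\ge1$. If $t\ge0$, we get $d_0(t)\ge1-z^{-2}-e^{-z}$. This exceeds $\varepsilon$ when $z$ is large.

**Step 3: for every $a,z$ there is $\varepsilon=\varepsilon(a,z)$ such that $t_{\rm mix}(\varepsilon)\ge U(a,z)$.**

We may assume $z\ge0$. We use Siegmund duality [S]. The functions $G_i(t)=P_0(X_t\ge i)$ satisfy
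$$G_i'=p_{i-1}(G_{i-1}-G_i)+q_i(G_{i+1}-G_i),\qquad G_0=1,\quad G_{n+1}=0,$$
with $G_i(0)=\mathbf 1_{i=0}$. Let $X^*$ be the chain on $\{0,\dots,n+1\}$ that jumps from $i$ down at rate $p_{i-1}$ and up at rate $q_i$, and is absorbed at both ends. Let $\zeta$ be its hitting time of $0$. Then $G_i(t)=P_i(\zeta\le t)$, and so $P_i(\zeta<\infty)=\pi[i,n]$.

Put $\kappa=\pi[k,n]>1-a$. Then
$$d_0(t)\ge\kappa-G_k(t)=P_k(t<\zeta<\infty).$$

Erase the time that $X^*$ spends in $\{k+1,\dots,n\}$. This preserves the absorbing endpoint and can only shorten the absorption time. From $k+1$, the chain $X^*$ fails to return to $k$ with probability $1-\pi[k+1,n]/\kappa=\pi(k)/\kappa$. So the new chain jumps from $k$ to the upper absorbing state at rate $q_k\pi(k)/\kappa$.

The new chain is therefore the dual of the birth and death chain on $\{0,\dots,k\}$ in which $q_k$ is replaced by $q_k\pi(k)/\kappa$. That chain has stationary mass $\kappa$ at $k$. Let $\bar\lambda_1\le\dots\le\bar\lambda_k$ be its non-zero eigenvalues. Applying (2) to it gives
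$$d_0(t)\ge\kappa\,P(H>t),\qquad H=\sum_i\xi_i/\bar\lambda_i.\tag{20}$$

Interlacing gives $\bar\lambda_i\le\beta_{i+1}$ for $i<k$. The argument for (1) gives $\bar\lambda_1\le\beta_1/\kappa$. With $\omega^2=\mathrm{Var}\,H$, it follows that
$$EH\ge\mu-\beta_1^{-1}\ge\mu-\nu,\qquad\omega^2\ge\max\{\nu^2-\beta_1^{-2},\ \kappa^2\beta_1^{-2}\}\ge\kappa^2\nu^2/2.$$
So $\mu+z\nu\le EH+z'\omega$, where $z'=\sqrt2(z+1)/(1-a)$.

By (20), it remains to bound $P(H>EH+z'\omega)$ from below in terms of $z'$ alone. There are two cases.

* Suppose $3/(\bar\lambda_1\omega)\le\bar\Phi(z')/2$. Since $E|\xi-1|^3<3$, Berry–Esseen gives the lower bound $\bar\Phi(z')/2$.
* Otherwise, $(\xi_1-1)/\bar\lambda_1>(z'+1)\omega$ has probability at least $\exp(-1-6(z'+1)/\bar\Phi(z'))$. Independently, with probability at least $1/2$, the sum of the other terms is at least its mean minus $\omega$.

This completes Step 3.

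**Conclusion.** Steps 1 and 2 place each $t_{\rm mix}(\varepsilon)$ between two values of $U$ whose parameters depend only on $\varepsilon$. So the second condition of the theorem implies the first.

Now assume the first condition. Step 3 gives $U(a,z)\le t_n+O(w_n)$ for all $a,z$. Step 1 gives $U(a,2)\ge t_{\rm mix}(\varepsilon)$ for $\varepsilon=1-\frac35(2a-1)$. Hence $U(a,z)=t_n+O(w_n)$ for $z\ge2$. For $z<2$, convexity in $z$ gives
$$U(a,z)\ge U(a,2)-(2-z)\big(U(a,3)-U(a,2)\big)=t_n-O(w_n).\qquad∎$$

## 8. Examples

All three examples are in continuous time.

### A. Hitting times of the median do not determine the separation time

This example uses the large-deviation mechanism of [HLP, Example 3]. Give $o$ a single child $b$, and attach two paths of length $n$ to $b$. All rates towards $o$ equal $1$. Set $q(o,b)=e^{-cn}$ with $c>0$, and let all other outward rates be $1/n$.

For large $n$ the root is the median, and the laws of $\tau_o$ do not depend on $c$. Gershgorin's theorem, applied to the symmetrized killed generator, gives $\rho=O(1)$.

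First-step analysis gives
$$\frac1{Ee^{-sT_v}}=1+s+\frac1n\sum_{w\text{ child of }v}\big(1-Ee^{-sT_w}\big)=1+s+O(s/n),$$
uniformly in $s$ and $v$. Hence $\theta=n+O(1)$ and $\sigma=O(\sqrt n)$. Total variation cutoff occurs at time $n$ for every $c$.

Let $x,y$ be the ends of the two paths. Uniformly for $s\ge c/3$ we have $E_\pi e^{-s\tau_b}\asymp e^{-cn}$. So (12) gives
$$\varphi_{xy}(s)=n\,\frac{2\log(1+s)-c}{s}+O(1).$$
For $s<c/3$, monotonicity of the last term in (12) gives $\varphi_{xy}(s)\le2n-3n+O(1)<0$.

Other pairs lying on different paths give smaller values. All remaining pairs have $\varphi\le ES\le\theta$.

Given $\gamma\in(1,2)$, choose $c=\max_{s>0}(2\log(1+s)-\gamma s)$. Then $t^*=\gamma n+O(1)$. So the separation cutoff time can be $\gamma n$ for any $\gamma\in(1,2)$, while the law of $\tau_o$ from every vertex stays the same.

### B. The logarithm in Theorem 3 is necessary

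On $\{0,\dots,n\}$, take $p_i=1$, $q_i=2$ and $o=0$. Then $\pi(y)\asymp2^{-y}$ and $t_{\rm rel}\le\rho\asymp1$. Each $T_v$ has mean in $[\frac12,1]$ and variance of order $1$, so $\sigma_n\asymp\sqrt n$.

Put $k=\lfloor\frac12\log_2n\rfloor-C$, where $C$ is a large fixed integer, and put $t=m_n-k/4$. For $y\le k$, Berry–Esseen shows that under $P_n$ the time $\tau_y$ lies in any unit interval with probability $O(n^{-1/2})$. It also shows that $P_n(\tau_y\le t)=\frac12+o(1)$.

Since $h_u(y,y)\le1+e^{-u/t_{\rm rel}}/\pi(y)$, formula (7) gives
$$h_t(n,y)\le\tfrac12+o(1)+O(2^y/\sqrt n)\le1\qquad(y\le k).$$
Hence $d_n(t)\le P_n(X_t>k)$.

By $L^2$ contraction, $P_k(X_u>k)\le O(n^{-1/2})+e^{-u/t_{\rm rel}}$. We also have $E_n\tau_k\le t-k/4$. Conditioning on $\tau_k$ and using Berry–Esseen again, we get, for some $c>0$ and all large $n$,
$$d_n(m_n)\le d_n(t)\le P_n(\tau_k>t)+O(n^{-1/2})\le\frac12-\frac{c\log n}{\sqrt n}.$$
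In particular, $t_{\rm mix}(n,1/2)\le m_n-k/4$. So the lower bounds in both (3) and (4) are attained up to constants.

### C. The optimal window can be much smaller than the known ones

On $\{0,\dots,n\}$, take $p_i=2/3$ and $q_i=1/3$, except that $p_{n-1}=n^{-2}$ and $q_n=(\log n)/n$. Then $\pi(n)\to0$. For fixed $a$, both $k$ and $j$ lie in $[n-O(1),\,n-1]$.

From $0$, the time $\tau_k$ has mean $3n+O(1)$ and standard deviation of order $\sqrt n$. From $n$, the time $\tau_j$ has mean and standard deviation of order $n/\log n$. Thus
$$U(a,z)=3n+O(\sqrt n),\qquad U(a,1)-U(a,0)\asymp\sqrt n.$$
By Theorem 5 there is a $(3n,\sqrt n)$ cutoff, and no window of smaller order is possible.

Here $\sigma\asymp t_{\rm rel}\asymp n/\log n$. So the worst-case windows given by [CS, Theorem 1.4], [DLP], [BHP] and [PS] all have order at least $n/\log n$.

## References

* [AF] D. Aldous, J. Fill, *Reversible Markov Chains and Random Walks on Graphs*, unfinished monograph.
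* [B] S. Bobkov, Isoperimetric and analytic inequalities for log-concave probability measures, *Ann. Probab.* 27 (1999).
* [BHP] R. Basu, J. Hermon, Y. Peres, Characterization of cutoff for reversible Markov chains, *Ann. Probab.* 45 (2017), 1448–1487.
* [BLM] S. Boucheron, G. Lugosi, P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.
* [CS] G.-Y. Chen, L. Saloff-Coste, Computing cutoff times of birth and death chains, *Electron. J. Probab.* 20 (2015), no. 76.
* [DLP] J. Ding, E. Lubetzky, Y. Peres, Total variation cutoff in birth-and-death chains, *Probab. Theory Related Fields* 146 (2010), 61–85.
* [DS] P. Diaconis, L. Saloff-Coste, Separation cut-offs for birth and death chains, *Ann. Appl. Probab.* 16 (2006), 2098–2122.
* [GNS] N. Gantert, E. Nestoridi, D. Schmid, Cutoff on trees is rare, *J. Theoret. Probab.* 37 (2024), 1417–1444.
* [HLP] J. Hermon, H. Lacoin, Y. Peres, Total variation and separation cutoffs are not equivalent and neither one implies the other, *Electron. J. Probab.* 21 (2016), no. 44.
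* [K] J. Keilson, *Markov Chain Models: Rarity and Exponentiality*, Springer, 1979.
* [LPW] D. Levin, Y. Peres, E. Wilmer, *Markov Chains and Mixing Times*, AMS, 2009.
* [PS] F. Pedrotti, J. Salez, The local product condition implies cutoff, arXiv:2607.05345 (2026).
* [S] D. Siegmund, The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes, *Ann. Probab.* 4 (1976).
* [vB] P. van Beek, An application of Fourier methods to the problem of sharpening the Berry–Esseen inequality, *Z. Wahrsch. Verw. Gebiete* 23 (1972).
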